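\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cB}{\overline{\mathcal{B}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Fixed points of holomorphic maps\\ of closed balls in reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\bigskip

\noindent{\bf Abstract.} The fixed point problem of Hayden and Suffridge is solved in the negative: $\ell_2$ has equivalent norms, arbitrarily close to the usual one, whose closed unit balls admit polynomial self-maps of degree two without fixed points. For reflexive spaces with a homogeneous unit ball the answer is shown to be positive. The construction is also used to prove that every closed null subset of the circle is the exceptional set of some map in the Hayden--Suffridge theorem on rotations.

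\section{Introduction}

Our aim in this paper is to decide whether a holomorphic self-map of the closed unit ball $\cB$ of a reflexive complex Banach space must have a fixed point. By a {\it holomorphic self-map of} $\cB$ we mean a continuous map $f:\cB\to\cB$ which is holomorphic in the open ball $\B$. We prove that 1) the answer is positive if $\B$ is {\it homogeneous}, that is, if its biholomorphic automorphisms act transitively (Theorem \ref{T:homog}), and 2) in general the answer is negative, even if $f$ is a polynomial of degree two and the space is as close as we please to a Hilbert space (Theorem \ref{T:main}).

The question goes back to Hayden and Suffridge \cite{HS76}. They proved that if the space is separable and reflexive, then $e^{i\theta}f$ has a fixed point for almost every $\theta$. Whether $f$ itself has one remained open, see the survey \cite{Har03}. Without reflexivity there are simple counterexamples, such as $x\mapsto(1/2,x_1,x_2,\dots)$ in $c_0$, and even automorphisms can be free of fixed points \cite{Sta81}. Our construction shows also that the words ``almost every'' describe the situation correctly: any closed set of measure zero can be the set of exceptional rotations (Theorem \ref{T:rot}). This is in contrast with norm-nonexpansive maps, for which a fixed point theorem in all reflexive spaces was recently announced \cite{OAI}.

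A positive answer was known for automorphisms of the Hilbert ball \cite{HS71}, for all its holomorphic self-maps (Goebel, S\c{e}kowski and Stachura \cite{GSS80}), and for finite products of Hilbert balls (Kuczumow and Stachura \cite{KS86}). Other reflexive spaces with homogeneous balls are the spaces $L(K,H)$ of operators between Hilbert spaces with $\dim K<\infty$, and the spin factors. For $L(K,H)$, Ostrovskii, Shulman and Turowska \cite{OST} obtained fixed points of maps which have an orbit separated from the boundary. For spin factors, Mackey and Mellon \cite{MM25} posed the question for automorphisms and answered it under additional conditions. Chu and Rigby \cite{CR17} studied the boundary behaviour of compact maps of homogeneous balls. Theorem \ref{T:homog} needs no assumption on the map or its orbits.

The proof of Theorem \ref{T:homog} starts from the method of \cite{OST}, which develops the normal structure argument of Brodskii and Milman \cite{BM48} and Kirk \cite{Kir65}. In that method a minimal invariant set carries a net whose distances to all points of the set have the same limit, and the finite dimension of $K$ shows that such a net exists only in a singleton. We adapt this to sets that reach the boundary by comparing {\it differences} of distances, which make sense when the distances themselves tend to infinity. The main step (Theorem \ref{T:nodiam}) is that in a homogeneous ball of finite rank such sequences again exist only in singletons. Since closed faces of the ball are again homogeneous balls of finite rank, a fixed point follows.

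In a general reflexive space a face of the ball can be a homogeneous ball of {\it infinite} rank. For the counterexample we construct a quadratic map without fixed points on a countable product of Hilbert balls, place this product in $\ell_2$, and build around it an invariant ball of which it is a face. The construction has in common with Kakutani's example \cite{Kak43} the use of the shift on the real unit sphere. Sections \ref{S:example} and \ref{S:rot}, which contain it, do not depend on the Jordan theory used in Section \ref{S:homog}.

\section{Metric geometry: minimal invariant sets and diametral sequences}\label{S:metric}

Let $\B$ be the open unit ball of a complex Banach space and $\rho$ its Carath\'eodory distance. Recall (see \cite{FV80}) that $\rho$ induces the norm topology, that $\rho(0,x)=\tanh^{-1}\|x\|$, and that holomorphic maps between balls do not increase this distance. We also use the Earle--Hamilton theorem \cite{EH70}: a holomorphic map of $\B$ into $r\B$, $r<1$, has a fixed point in $\B$, and the iterates of every point converge to it.

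In this section and the next one, limits of sequences are taken along a fixed free ultrafilter on $\mathbb N$, and ``almost all $n$'' refers to this ultrafilter.

\begin{lemma}\label{L:segment}
If $x,z\in\B$ and $0<\varepsilon<1$, then
$$\rho((1-\varepsilon)z+\varepsilon x,z)\le\rho(0,x)+\rho(0,z)-\tanh^{-1}((1-\varepsilon)\|z\|).$$
\end{lemma}

\begin{proof}
The map $y\mapsto(1-\varepsilon)z+\varepsilon y$ sends $\B$ into $\B$, so $\rho((1-\varepsilon)z+\varepsilon x,(1-\varepsilon)z)\le\rho(x,0)$. If $z\ne0$, the map $\zeta\mapsto\zeta z/\|z\|$ of the unit disc into $\B$ gives
$$\rho((1-\varepsilon)z,z)\le\tanh^{-1}\|z\|-\tanh^{-1}((1-\varepsilon)\|z\|),$$
and for $z=0$ this is trivial. It remains to add the two inequalities.
\end{proof}

Let $C\subset\cB$ be a closed convex set which meets $\B$. Then $C$ is the closure of $C\cap\B$.

\begin{definition}
A sequence $(z_n)$ in $C\cap\B$ is {\it diametral} for $C$ if
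$$\lim_n\big(\rho(x,z_n)-\rho(y,z_n)\big)=0\qquad\text{for all }x,y\in C\cap\B.$$
\end{definition}

For $\rho$-bounded sets this is the property of the nets in \cite[Section 2]{OST}, but we allow $\|z_n\|\to1$.

By a {\it minimal set} of a map $f:\cB\to\cB$ we mean a minimal element of the family of non-empty closed convex sets $C\subset\cB$ with $f(C)\subset C$. In a reflexive space these sets are weakly compact, so minimal sets exist by Zorn's lemma. The next statement is an analogue of the Goebel--Karlovitz lemma \cite{Goe75}, \cite{Kar76}; the sequence in it is the one familiar from the proof of Wolff's theorem.

\begin{lemma}\label{L:GK}
Suppose that all $\rho$-balls in $\B$ are convex. If a minimal set $C$ of a holomorphic self-map $f$ of $\cB$ meets $\B$, then $C$ has a diametral sequence.
\end{lemma}

\begin{proof}
First, $f(\B)\subset\B$. Otherwise $\varphi(f(x))=1$ for some $x\in\B$ and some functional $\varphi$ of norm one, and $\varphi\circ f\equiv1$ by the maximum principle. Then $\{y\in C:\varphi(y)=1\}$ contains $f(C)$, so it is a non-empty invariant set. It does not meet $\B$, contrary to the minimality of $C$.

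Fix $a\in C\cap\B$ and put $f_n=\frac1n a+(1-\frac1n)f$. By the Earle--Hamilton theorem $f_n$ has a fixed point $z_n\in\B$. It is the limit of the iterates of $a$, and $f_n(C)\subset C$, so $z_n\in C$. Define
$$h(x)=\lim_n\big(\rho(x,z_n)-\rho(a,z_n)\big),\qquad x\in\B.$$
This function is finite and $1$-Lipschitz with respect to $\rho$, and its sublevel sets are convex. Since $\rho(f_n(x),z_n)\le\rho(x,z_n)$ and $f_n(x)\to f(x)\in\B$, we have $h(f(x))\le h(x)$.

Let $y\in C\cap\B$. The closure of $\{x\in C\cap\B:h(x)\le h(y)\}$ is non-empty and convex, and it is invariant because $f$ is continuous on $\cB$. Hence it equals $C$, and by continuity $h\le h(y)$ on $C\cap\B$. As $y$ was arbitrary, $h$ is constant on $C\cap\B$.
\end{proof}

\section{Fixed points for holomorphic maps on homogeneous balls}\label{S:homog}

In this section $V\neq\{0\}$ is a reflexive space with a homogeneous open unit ball $\B$. We show that only singletons have diametral sequences, and deduce the fixed point theorem.

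\subsection{Jordan structure and the shape of $\rho$-balls}

By Kaup's theorem \cite{Kau83}, the spaces with homogeneous balls are exactly the JB$^*$-triples. We write $\{x,y,z\}$ for the triple product and
$$B_zx=x-2\{z,z,x\}+\{z,\{z,x,z\},z\}$$
for the Bergman operator. A JB$^*$-triple is reflexive if and only if it has finite rank; let $k$ be the rank of $V$. We need four known facts. The first three are collected in \cite[Sections 1--4]{CR17}.

\medskip

{\bf (A)} $V$ is the $\ell_\infty$-sum, with coordinatewise triple product, of finitely many triples. Each of them is finite-dimensional, or is $L(K,H)$ with $\dim K<\infty$, or is a spin factor. In $L(K,H)$ one has $B_zx=(1-zz^*)x(1-z^*z)$. A spin factor is the complexification of a real Hilbert space, with the norm given by
\begin{equation}\label{E:spin}
\|v\|^2=\tr\Gamma(v)+2\sqrt{\det\Gamma(v)},
\end{equation}
where $\Gamma(v)$ is the $2\times2$ Gram matrix of the vectors $\re v$, $\im v$.

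\smallskip

{\bf (B)} Each $z\in\B$ has a spectral decomposition $z=\sum_{i=1}^k\alpha_ie_i$ with $\|z\|=\alpha_1\ge\dots\ge\alpha_k\ge0$. The corresponding Peirce projections $P_{ij}$, $0\le i\le j\le k$, are contractive, annihilate one another, have sum $1$, and satisfy $P_{ii}e_i=e_i$. With $\alpha_0=0$,
$$B_{rz}^{\pm1/2}=\sum_{i\le j}\big((1-r^2\alpha_i^2)(1-r^2\alpha_j^2)\big)^{\pm1/2}P_{ij},\qquad0<r\le1.$$

{\bf (C)} (Mellon \cite{Mel00}.) For $z\in\B$ and $0<r<1$,
$$\{x\in\B:\tanh\rho(x,z)<r\}=(1-r^2)B_{rz}^{-1/2}z+rB_z^{1/2}B_{rz}^{-1/2}\B.$$
In particular, $\rho$-balls are convex.

\smallskip

{\bf (D)} (Edwards and R\"uttimann \cite{ER88}.) Each non-empty closed face of $\cB$ has the form
$$e+(\cB\cap V_0(e))=\{x\in\cB:\varphi(x)=1\text{ for all }\varphi\in V^*\text{ with }\|\varphi\|=\varphi(e)=1\},$$
where $e$ is a tripotent, possibly zero, and $V_0(e)=\{x:\{e,e,x\}=0\}$ is a closed subtriple of $V$. (The result in \cite{ER88} concerns weak$^*$-closed faces; in a reflexive space all closed faces are such.)

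\medskip

For $z\in\B$ and $0<r<1$ put $T_{z,r}=r^{-1}B_{rz}^{1/2}B_z^{-1/2}$. By (B),
\begin{equation}\label{E:T}
T_{z,r}=\frac1r\sum_{i\le j}\sigma_i\sigma_jP_{ij},\qquad
\sigma_i^2=\frac{1-r^2\alpha_i^2}{1-\alpha_i^2}=1+\alpha_i^2\,\frac{1-r^2}{1-\alpha_i^2}.
\end{equation}
If $c=(1-r^2)B_{rz}^{-1/2}z$, then $z-c=\sum_ir^2\sigma_i^{-2}\alpha_ie_i$, so $T_{z,r}(z-c)=rz$. Thus (C) says that the affine homeomorphism
$$A_{z,r}(x)=rz+T_{z,r}(x-z)$$
of $V$ maps $\{x\in\B:\tanh\rho(x,z)<r\}$ onto $\B$. By homogeneity, the points with $\tanh\rho(x,z)=r$ lie on the boundary of this set. Therefore
\begin{equation}\label{E:sphere}
\|A_{z,r}(x)\|=1\quad\text{if }\tanh\rho(x,z)=r.
\end{equation}
Also $\|T_{z,r}^{-1}\|\le1$, because a translate of $T_{z,r}^{-1}\B$ is contained in $\B$.

\subsection{Absence of diametral sequences}

Let $(z_n)$ be a diametral sequence for a closed convex set $C\subset\cB$, and let $a\in C\cap\B$. Put $r_n=\tanh\rho(a,z_n)$ and $r=\lim_nr_n$. If $r>0$, we disregard the indices with $r_n<r/2$ and write
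$$T_n=T_{z_n,r_n},\qquad A_n=A_{z_n,r_n}.$$

\begin{lemma}\label{L:affine}
Suppose that $r>0$. Then

{\rm (i)} the operators $T_n$, and their coefficients $\sigma_i$ in \eqref{E:T}, are uniformly bounded;

{\rm (ii)} $\lim_n\|A_n(x)\|=1$ for every $x\in C$;

{\rm (iii)} $\lim_n\|A_n((1-\varepsilon)z_n+\varepsilon a)\|<1$ for some $\varepsilon\in[0,1)$.
\end{lemma}

\begin{proof}
For $x\in C\cap\B$ put $r_n(x)=\tanh\rho(x,z_n)$ and
$$\lambda_n(x)=\frac{1-r_n(x)^2}{1-\|z_n\|^2}=\frac{\cosh^2\rho(0,z_n)}{\cosh^2\rho(x,z_n)}.$$
The functions $\tanh$ and $\log\cosh$ are $1$-Lipschitz. Hence $\lambda_n(x)\le e^{2\rho(0,x)}$ and, since $(z_n)$ is diametral, $r_n(x)\to r$ and $\lambda_n(x)-\lambda_n(a)\to0$. By \eqref{E:T}, the coefficients of $T_{z_n,r_n(x)}$ satisfy $\sigma_i^2=1+\theta_{i,n}\lambda_n(x)$, where the numbers $\theta_{i,n}\in[0,1]$ do not depend on $x$. The projections $P_{ij}$ do not depend on $x$ either, and they are contractive. This proves (i), and shows that $\|T_{z_n,r_n(x)}-T_n\|\to0$. Now \eqref{E:sphere} gives (ii) for $x\in C\cap\B$, and by (i) it extends to the closure $C$.

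If $r<1$, then (iii) holds with $\varepsilon=0$, because $A_n(z_n)=r_nz_n$. Let $r=1$, so that $\|z_n\|\to1$. Put $\delta=(1-\|a\|)/2$ and $R=\tanh^{-1}(1-\delta)$, and choose $\varepsilon\in(0,1)$ with $\tanh^{-1}(1-\varepsilon)>2R$. By Lemma \ref{L:segment}, for almost all $n$ and all $x\in a+\delta\B$,
$$\rho((1-\varepsilon)z_n+\varepsilon x,z_n)\le2R+\rho(a,z_n)-\tanh^{-1}((1-\varepsilon)\|z_n\|)<\rho(a,z_n).$$
So, with $u_n=(1-\varepsilon)z_n+\varepsilon a$, we have $A_n(u_n)+\varepsilon\delta T_n\B\subset\B$. Since $T_n\B\supset\B$, it follows that $\|A_n(u_n)\|\le1-\varepsilon\delta$.
\end{proof}

\begin{theorem}\label{T:nodiam}
A closed convex set $C\subset\cB$ which has a diametral sequence is a singleton.
\end{theorem}

\begin{proof}
We keep the above notation. If $r=0$, then $\rho(x,z_n)\to0$ for every $x\in C\cap\B$, so $C=\{a\}$. Assume that $r>0$; we shall obtain a contradiction.

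Put $z_0=a$ and $b=\sum_{m\ge0}2^{-m-1}z_m\in C$. Let $\varphi_n$ be any functionals of norm one with $\varphi_n(A_n(b))=\|A_n(b)\|$. For each $m$, the point $b$ is a proper convex combination of $z_m$ and another point of $C$. By Lemma \ref{L:affine}(ii), the affine function $x\mapsto\lim_n\varphi_n(A_n(x))$ maps $C$ into the closed unit disc and equals $1$ at $b$. Therefore
\begin{equation}\label{E:face}
\lim_n\varphi_n(A_n(z_m))=1,\qquad m=0,1,2,\dots
\end{equation}
With $y_m=z_m-a$, this gives $\lim_n\varphi_n(T_ny_m)=0$ for each fixed $m$. We claim that, for a suitable choice of $\varphi_n$, the same holds on the diagonal:
\begin{equation}\label{E:diag}
\lim_n\varphi_n(T_ny_n)=0.
\end{equation}
This will finish the proof, since then
$$\varphi_n\big(A_n((1-\varepsilon)z_n+\varepsilon a)\big)=\varphi_n(A_n(a))+(1-\varepsilon)\varphi_n(T_ny_n)\to1,$$
contrary to Lemma \ref{L:affine}(iii).

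There is a summand $V'$ in (A) such that, for almost all $n$, the norm of $A_n(b)$ equals the norm of its $V'$-component. We denote the $V'$-component of $v$ by $v'$, and choose $\varphi_n(v)$ depending only on $v'$. The operators $T_n$ act on each summand separately. Note that \eqref{E:diag} holds if the vectors $y_m'$ span a finite-dimensional space, since on this space the functionals $\varphi_n\circ T_n$ then tend to zero in norm. This settles the case $\dim V'<\infty$.

\smallskip

Let $V'=L(K,H)$. We can take $\varphi_n(v)=(v'\xi_n,\eta_n)$ with unit vectors $\xi_n\in K$, $\eta_n\in H$. By \eqref{E:face} and Lemma \ref{L:affine}(ii), $\|A_n(z_m)'\xi_n-\eta_n\|\to0$ for each $m\ge0$. Hence $(T_ny_m)'\xi_n\to0$ for each $m$. By (A), $(T_ny)'=r_n^{-1}M_ny'N_n$, where, with $Z=z_n'$,
$$M_n=(1-r_n^2ZZ^*)^{1/2}(1-ZZ^*)^{-1/2},\qquad N_n=(1-r_n^2Z^*Z)^{1/2}(1-Z^*Z)^{-1/2}.$$
These operators lie between $1$ and the coefficient $\sigma_1$ of $T_n$, so they and their inverses are uniformly bounded. Thus $y_m'N_n\xi_n\to0$ for each $m$. Since $\dim K<\infty$, the vectors $N_n\xi_n$ converge in norm to some $\xi\in K$, and $y_m'\xi=0$ for all $m$. Therefore $y_n'N_n\xi_n=y_n'(N_n\xi_n-\xi)\to0$, which implies \eqref{E:diag}.

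\smallskip

Finally, let $V'$ be a spin factor, and let $|\cdot|$ be its Hilbert norm; by \eqref{E:spin} it is equivalent to $\|\cdot\|$. Let $\Pi_n$ be the orthogonal projection of $V'$ onto the complex span of the real and imaginary parts of $A_n(b)'$. It commutes with conjugation, so $\Gamma(v)=\Gamma(\Pi_nv)+\Gamma(v-\Pi_nv)$. The determinant is monotone on positive semidefinite matrices, so \eqref{E:spin} gives
\begin{equation}\label{E:pyth}
\|v\|^2\ge\|\Pi_nv\|^2+|v-\Pi_nv|^2.
\end{equation}
In particular $\Pi_n$ is contractive, and we can choose $\varphi_n(v)$ depending only on $\Pi_nv'$. Then \eqref{E:face}, \eqref{E:pyth} and Lemma \ref{L:affine}(ii) show that $(1-\Pi_n)A_n(z_m)'\to0$ for each $m\ge0$. Hence $(1-\Pi_n)T_ny_m'\to0$ for each $m$.

Suppose that the span of the $y_m'$ contains a three-dimensional subspace $Y$. Then $(1-\Pi_n)T_n\to0$ uniformly on the unit sphere of $Y$. Since $\Pi_n$ has rank at most two, for each $n$ this sphere contains a vector annihilated by $\Pi_nT_n$. This contradicts $\|T_n^{-1}\|\le1$. So the span is finite-dimensional, and \eqref{E:diag} follows.
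\end{proof}

\subsection{Faces and the fixed point theorem}

\begin{theorem}\label{T:homog}
If the open unit ball of a reflexive space $V$ is homogeneous, then every holomorphic self-map $f$ of the closed unit ball has a fixed point.
\end{theorem}

\begin{proof}
Let $C$ be a minimal set of $f$, and let $\Phi$ be the intersection of all closed faces of $\cB$ that contain $C$. By (D), $\Phi=e+\cB_0$, where $\B_0$ is the open unit ball of the reflexive JB$^*$-triple $V_0(e)$. If $V_0(e)=\{0\}$, then $C=\{e\}$ and we are done, so let $V_0(e)\ne\{0\}$.

The set $C-e$ contains a point $y_0\in\B_0$. Indeed, otherwise the Hahn--Banach theorem would place $C-e$ in a proper closed face of $\cB_0$, and $C$ would lie in a closed face of $\cB$ smaller than $\Phi$.

The map $y\mapsto f(e+y)$ is holomorphic on $\B_0$, being the pointwise limit, as $t\uparrow1$, of the uniformly bounded holomorphic maps $y\mapsto f(t(e+y))$. Let $\|\varphi\|=\varphi(e)=1$. The function $\varphi(f(e+y))$ is bounded by $1$ in modulus, and it equals $1$ at $y_0$ because $f(C)\subset C\subset\Phi$. So it is identically $1$, and (D) shows that $f(\Phi)\subset\Phi$.

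Thus $y\mapsto f(e+y)-e$ is a holomorphic self-map of $\cB_0$, and $C-e$ is a minimal set of this map which meets $\B_0$. By (C), Lemma \ref{L:GK} and Theorem \ref{T:nodiam}, applied in $V_0(e)$, the set $C$ is a singleton.
\end{proof}

Automorphisms of the ball of a JB$^*$-triple extend continuously to the closed ball \cite{KU76}. So we obtain an answer to the question of \cite{MM25}.

\begin{corollary}
Every biholomorphic automorphism of the open unit ball of a spin factor has a fixed point in the closed ball.
\end{corollary}

\section{A quadratic map without fixed points}\label{S:example}

From now on limits have their usual meaning and $|\cdot|$ denotes Hilbert norms. A map between Banach spaces is called {\it quadratic} if it is a continuous complex polynomial of degree at most two.

\subsection{Sequences of maps without threads}

\begin{definition}
Let $g_1,g_2,\dots$ be self-maps of a set $\Delta$. A {\it thread} of $(g_n)$ is a sequence $(\zeta_n)$ in $\Delta$ such that $\zeta_n=g_n(\zeta_{n+1})$ for all $n$.
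\end{definition}

Continuous self-maps of a compact Hausdorff space always have a thread, so we need maps which are not weakly continuous. For $u\in\ell_2$ put $q(u)=\sum_ju_j^2$; then $|q(u)|\le|u|^2$. For scalars $\alpha,\beta$ we write $(\alpha,\beta u)$ for the vector $(\alpha,\beta u_1,\beta u_2,\dots)$. The next lemma provides maps $u\mapsto(a(q(u)),b(q(u))u)$ which act as the shift on the real unit sphere and send the whole ball close to this sphere.

\begin{lemma}\label{L:ab}
For each $\delta>0$ there are polynomials $a,b$ such that $a(1)=0$, $b(1)=1$, and
$$|a(s)|^2+|b(s)|^2<1+\delta,\qquad|a(s)^2+sb(s)^2-1|<\delta\qquad(|s|\le1).$$
\end{lemma}

\begin{proof}
Let $l_N=\sum_{j=1}^N1/j$ and $p(s)=l_N^{-1}\sum_{j=1}^Ns^j/j$. Then $p(1)=1$, and $|p|\le1$ on the closed disc. It is classical that the sums $\sum_{j=1}^N\sin(j\theta)/j$ are bounded by an absolute constant $c$. By the maximum principle, $|\im p|\le c/l_N$ on the closed disc. The moduli of the coefficients of $(1-s)\sum_{j=1}^Ns^j/j$ add up to $2$, so also $|(1-s)p(s)|\le2/l_N$ there.

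Consider the entire functions $a_0=\cos(\pi p/2)$ and $b_0=\sin(\pi p/2)$. They have the required values at $1$. On the closed disc $|b_0|\le\sinh(\pi/2)|p|\le3|p|$, and therefore
$$|a_0|^2+|b_0|^2=\cosh(\pi\im p)\le\cosh(\pi c/l_N),\qquad|a_0^2+sb_0^2-1|=|(1-s)b_0^2|\le18/l_N.$$
For large $N$ both required inequalities hold for $a_0,b_0$. They then hold for the Taylor polynomials of $a_0,b_0$ at the point $1$ of sufficiently high degree.
\end{proof}

\begin{lemma}\label{L:hn}
There are polynomials $\alpha_n,\beta_n$ with $|\alpha_n|^2+|\beta_n|^2\le1$ on the closed disc such that the self-maps
$$h_n(u)=\big(\alpha_n(q(u)),\,\beta_n(q(u))u\big)$$
of the closed unit ball of $\ell_2$ have no thread.
\end{lemma}

\begin{proof}
We construct numbers $R_n>1$ and polynomials $\phi_n$ with $\phi_n(1)=1$ by induction, starting with $R_1=2$. Let $R_n$ and $\phi_1,\dots,\phi_{n-1}$ be given. Choose $\delta_n>0$ so that $1+\delta_n<R_n^2$ and
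\begin{equation}\label{E:delta}
|\phi_j\circ\dots\circ\phi_{n-1}(s)-1|<1/n\qquad\text{whenever }|s-1|<\delta_n,\ j<n.
\end{equation}
Let $a_n,b_n$ be given by Lemma \ref{L:ab} for $\delta_n$, and put $\phi_n(s)=a_n(s)^2+sb_n(s)^2$. By continuity, we can choose $R_{n+1}>1$ so close to $1$ that
\begin{equation}\label{E:R}
R_{n+1}^2\big(|a_n(s)|^2+|b_n(s)|^2\big)\le R_n^2,\qquad|\phi_n(s)-1|<\delta_n\qquad(|s|\le R_{n+1}^2).
\end{equation}
This completes the induction. Put
$$\alpha_n(t)=R_n^{-1}a_n(R_{n+1}^2t),\qquad\beta_n(t)=R_n^{-1}R_{n+1}b_n(R_{n+1}^2t).$$
By \eqref{E:R}, $|\alpha_n|^2+|\beta_n|^2\le1$ on the closed disc, so $h_n$ maps the closed ball into itself.

Assume that $(u_n)$ is a thread. Put $x_n=R_nu_n$ and $s_n=q(x_n)$. Then $|s_n|\le R_n^2$ and
$$x_n=\big(a_n(s_{n+1}),\,b_n(s_{n+1})x_{n+1}\big),\qquad s_n=\phi_n(s_{n+1}).$$
By \eqref{E:R}, $|s_n-1|<\delta_n$. By \eqref{E:delta}, $|s_j-1|<1/n$ for all $n>j$, so $s_j=1$ for every $j$. Consequently $x_n=(0,x_{n+1})$ for all $n$. Thus all coordinates of $x_1$ vanish, while $q(x_1)=1$, a contradiction.
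\end{proof}

To reduce the degree we use the Blaschke--Potapov factorization \cite{Pot55}. We include the short proof of the case that we need.

\begin{lemma}\label{L:factor}
Let $v$ be a $\C^3$-valued polynomial with $|v(t)|=1$ for $|t|=1$. Then $v(t)=L_1(t)\cdots L_m(t)v_*$ for some $m\ge0$, where $v_*$ is a unit vector, $L_j(t)=1-P_j+tP_j$, and the $P_j$ are orthogonal projections.
\end{lemma}

\begin{proof}
Let $v(t)=\sum_{j=0}^dv_jt^j$ with $v_d\ne0$. If $d=0$ there is nothing to prove. Otherwise the coefficient of $t^d$ in $|v(t)|^2=1$ shows that $v_d\perp v_0$. Let $P$ be the projection onto $\C v_d$. Then $\tilde v(t)=(1-P+t^{-1}P)v(t)$ is a polynomial of degree less than $d$ with $|\tilde v|=1$ on the circle, and $v=(1-P+tP)\tilde v$. Now use induction on $d$.
\end{proof}

Let $E=\ell_2\oplus\C\oplus\C^3$ be the Hilbert sum, and let $\Delta\subset E$ be the product of the closed unit balls of the three summands. Denote by $\|\cdot\|_\Delta$ the norm with unit ball $\Delta$, so that $\|\zeta\|_\Delta\le|\zeta|\le\sqrt3\,\|\zeta\|_\Delta$.

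\begin{proposition}\label{P:thread}
There are quadratic maps $g_n:E\to E$ with $g_n(\Delta)\subset\Delta$ which have no thread in $\Delta$.
\end{proposition}

\begin{proof}
Fix $n$. By the Fej\'er--Riesz theorem there is a polynomial $\gamma_n$ with $|\alpha_n|^2+|\beta_n|^2+|\gamma_n|^2=1$ on the circle. Factor $(\alpha_n,\beta_n,\gamma_n)$ as in Lemma \ref{L:factor}. For $(u,t,v)\in E$, where $v=(v^1,v^2,v^3)$, put
\begin{align*}
I(u,t,v)&=(u,q(u),v_*),\\
M_j(u,t,v)&=(u,t,L_j(t)v),\\
O(u,t,v)&=((v^1,v^2u),0,0).
\end{align*}
These maps are quadratic. They preserve $\Delta$, because $\|L_j(t)\|\le1$ for $|t|\le1$. Moreover,
$$O\circ M_1\circ\dots\circ M_m\circ I\,(u,t,v)=(h_n(u),0,0).$$
Write the lists $O,M_1,\dots,M_m,I$ for $n=1,2,\dots$ one after another, and let $(g_n)$ be the resulting sequence. If it had a thread, then the $\ell_2$-components of the terms indexed by the first positions of the lists would form a thread of $(h_n)$. This is impossible by Lemma \ref{L:hn}.
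\end{proof}

\subsection{A product of infinite rank in Hilbert space}

The threads of $(g_n)$ are the fixed points of the map $(\zeta_n)\mapsto(g_n(\zeta_{n+1}))$ of $\Delta^{\mathbb N}$. We now embed $\Delta^{\mathbb N}$ into the Hilbert sum $Z=E\oplus E\oplus\cdots$. In the new coordinates the map need not be bounded on the ball of $Z$. We repair this by averaging it with the identity, as in Krasnoselskii's iteration, with weights that depend on the coordinate.

\begin{lemma}\label{L:G}
Let $0<\eta\le1$. There are a non-empty closed absolutely convex set $Q\subset\{z\in Z:|z|\le\eta\}$ and a quadratic map $G:\C\oplus Z\to Z$ with the following properties, where $d(z)=\dist(z,Q)$.

{\rm (i)} If $d(z)\le1$ and $|\omega|\le1-\eta d(z)$, then $d(G(\omega,z))\le|\omega|\,d(z)$.

{\rm (ii)} $G(1,z)\ne z$ for all $z\in Q$.

{\rm (iii)} If $|\omega|<1$ and $|\kappa|\le1$, then $\kappa G(\omega,z)=z$ for some $z\in Q$.
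\end{lemma}

\begin{proof}
Put $c_n=2^{-n}\eta$ and $Q=\{(z_n):z_n\in c_n\Delta\text{ for all }n\}$. For $z\in Q$ we have $|z|^2\le3\sum c_n^2=\eta^2$. Let $\tilde g_n(x)=g_n(x/c_{n+1})$, and let $\Lambda_n\ge1$ be a Lipschitz constant of $\tilde g_n$, in the Hilbert norm, on $\{x\in E:|x|\le2\}$. Put $\tau_n=\eta/(\eta+\Lambda_n)$, so that
\begin{equation}\label{E:tau}
0<\tau_n\le1/2,\qquad\tau_n\Lambda_n=\eta(1-\tau_n).
\end{equation}
Define
$$G(\omega,z)_n=(1-\tau_n)\,\omega z_n+\tau_nc_n\,\tilde g_n(z_{n+1}).$$
The first terms define a bounded bilinear map. For $|z|\le2$ the second term has norm at most $\tau_nc_n(\sqrt3+2\Lambda_n)\le4c_n$. So the second terms form a series of quadratic maps which converges uniformly on a ball. Hence $G$ is quadratic.

(i) Write $z=y+x$ with $y\in Q$ and $|x|=d(z)$. Then $|y|,|z|\le2$, and $G(\omega,z)=\hat y+\hat x$, where $\hat x_n=(1-\tau_n)\omega x_n$ and
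$$\hat y_n=(1-\tau_n)\omega y_n+\tau_nc_n\tilde g_n(y_{n+1})+\tau_nc_n\big(\tilde g_n(z_{n+1})-\tilde g_n(y_{n+1})\big).$$
Clearly $|\hat x|\le|\omega|d(z)$. Since $\tilde g_n(y_{n+1})\in\Delta$, we get from \eqref{E:tau}
$$c_n^{-1}\|\hat y_n\|_\Delta\le(1-\tau_n)|\omega|+\tau_n+\tau_n\Lambda_nd(z)=(1-\tau_n)\big(|\omega|+\eta d(z)\big)+\tau_n\le1.$$
Thus $\hat y\in Q$, and (i) follows.

(ii) If $z\in Q$ and $G(1,z)=z$, then $(z_n/c_n)$ is a thread of $(g_n)$ in $\Delta$, contrary to Proposition \ref{P:thread}.

(iii) In the coordinates $\zeta_n=z_n/c_n$ the equation reads
$$\zeta_n=\mu_ng_n(\zeta_{n+1}),\qquad\mu_n=\frac{\kappa\tau_n}{1-\kappa\omega(1-\tau_n)}.$$
The modulus of the denominator is at least $\tau_n+(1-\tau_n)(1-|\omega|)\ge\tau_n(2-|\omega|)$, so $|\mu_n|\le(2-|\omega|)^{-1}<1$. Hence $(\zeta_n)\mapsto(\mu_ng_n(\zeta_{n+1}))$ is a quadratic map of the $\ell_\infty$-sum of copies of $(E,\|\cdot\|_\Delta)$ which sends the unit ball into a ball of smaller radius. By the Earle--Hamilton theorem it has a fixed point in the unit ball.
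\end{proof}

\subsection{The invariant ball}

Let $\psi:[0,1]\to[0,1]$ be continuous, concave and non-increasing, with $\psi(0)>0=\psi(1)$. Put
\begin{equation}\label{E:U}
\U_\psi=\{(w,z)\in\C\oplus Z:\ |w|\le1,\ d(z)\le\psi(|w|)\}.
\end{equation}
The function $d$ is convex and $\psi(|w|)$ is concave, so $\U_\psi$ is convex. It is also closed, bounded, invariant under unimodular scalars, and a neighbourhood of $0$. Thus it is the closed unit ball of an equivalent complex norm on the separable Hilbert space $\C\oplus Z$, which we identify with $\ell_2$. Its face $\{w=1\}$ is $\{1\}\times Q$, a copy of $\Delta^{\mathbb N}$.

\begin{theorem}\label{T:main}
For every $\eta>0$ there are a norm $\|\cdot\|$ on the complex space $\ell_2$ with
$$(1+\eta)^{-1}|x|\le\|x\|\le(1+\eta)|x|$$
and a quadratic map $F:\ell_2\to\ell_2$ which maps the open and the closed unit ball of this norm into themselves and has no fixed point in the closed ball.
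\end{theorem}

\begin{proof}
We may assume that $\eta\le1$. Take $Q$ and $G$ from Lemma \ref{L:G}, and let $\|\cdot\|$ be the norm with the ball $\U=\U_\psi$, where
$$\psi(r)=\min\big\{\sqrt{1-r^2},\ (1-r)/\eta\big\}.$$
Every point of $\U$ is the sum of a point of the Hilbert unit ball and a point of $\{0\}\times Q$, so its Hilbert norm is at most $1+\eta$. Conversely, let $|(w,z)|\le(1+\eta)^{-1}$. Then $|z|\le\sqrt{1-|w|^2}$ and $|z|\le(1+\eta)^{-1}\le(1-|w|)/\eta$, so $(w,z)\in\U$. This proves the norm estimates.

Define
$$F(w,z)=\Big(\frac{1+w^2}2,\ G(w,z)\Big).$$
Let $(w,z)\in\U$ and $r=|w|$. Then $d(z)\le1$ and $r\le1-\eta d(z)$, so Lemma \ref{L:G}(i) gives $d(G(w,z))\le r\psi(r)$. On the other hand, $(1+r^2)/2$ is the convex combination of $r$ and $1$ in which $r$ has the weight $(1+r)/2$. By monotonicity and concavity,
$$\psi\Big(\Big|\frac{1+w^2}2\Big|\Big)\ge\psi\Big(\frac{1+r^2}2\Big)\ge\frac{1+r}2\,\psi(r)\ge r\psi(r).$$
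Hence $F(\U)\subset\U$. The point $F(0,0)$ belongs to $\{1/2\}\times Q$, so it is interior to $\U$. By the maximum principle, $F$ maps the interior of $\U$ into itself.

Assume that $(w,z)\in\U$ is a fixed point. From $w=(1+w^2)/2$ we get $w=1$. Then $d(z)\le\psi(1)=0$, that is, $z\in Q$, and $G(1,z)=z$. This contradicts Lemma \ref{L:G}(ii).
\end{proof}

\begin{remark}
The degree in Theorem \ref{T:main} cannot be lowered: a continuous affine map is weakly continuous, so the Schauder--Tychonoff theorem applies to it. Nor can one take $\eta=0$, by \cite{GSS80} or Theorem \ref{T:homog}.
\end{remark}

\section{An application: exceptional sets of rotations}\label{S:rot}

Let $\TT$ be the unit circle. For a holomorphic self-map $F$ of $\cB$, define its {\it exceptional set} by
$$\Sigma(F)=\{t\in\TT:\ tF\text{ has no fixed point in }\cB\}.$$
The theorem of \cite{HS76} says that in a separable reflexive space $\Sigma(F)$ has measure zero. We prove the converse for closed sets.

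We use two classical facts about the disc algebra $\mathcal A$ (see \cite[Chapter 6]{Hof62}). Let $S\subset\TT$ be a non-empty closed set of measure zero. By Fatou's theorem, some function in $\mathcal A$ equals $1$ on $S$ and has modulus less than $1$ on the rest of the closed disc. By the Rudin--Carleson theorem, every continuous function on $S$ extends to a function in $\mathcal A$ with the same supremum norm. We also use the following consequence of the Schwarz--Pick lemma for a holomorphic self-map $g$ of the open disc:
\begin{equation}\label{E:SP}
1-|g(w)|\ge\frac{1-|g(0)|}{1+|g(0)|}\,(1-|w|).
\end{equation}

In this section $Q$ and $G$ are given by Lemma \ref{L:G} with $\eta=1$, and
$$\psi(r)=\frac1{2-\log(1-r)}\quad(0\le r<1),\qquad\psi(1)=0.$$
This function is continuous and decreasing, and $\psi\le1/2$. It is concave, since $\psi''=\psi^2(2\psi-1)/(1-r)^2$.

\begin{lemma}\label{L:peak}
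For every $S$ as above and every $M>0$ there is $p\in\mathcal A$ such that $p=1$ on $S$, $|p|<1$ off $S$, and $|p(w)|\le\big(1+M\psi(|w|)\big)^{-1}$ for $|w|\le1$.
\end{lemma}

\begin{proof}
Let $p_0$ be Fatou's function for $S$. Off $S$ we have $\re\frac2{1-p_0}\ge1$, so the function $u=2+\log\frac2{1-p_0}$ satisfies $\re u\ge2\ge|\im u|$. It tends to infinity at the points of $S$. By \eqref{E:SP} applied to $p_0$, there is a constant $c$ with $\re u(w)\le c/\psi(|w|)$ for $|w|<1$. Hence
$$\re\frac1{u(w)}\ge\frac1{2\re u(w)}\ge\frac{\psi(|w|)}{2c}.$$
The function $p=\exp(-2cM/u)$, extended by $1$ on $S$, has the required properties.
\end{proof}

\begin{theorem}\label{T:rot}
There is an equivalent norm on $\ell_2$ with the following property: a closed set $\Sigma\subset\TT$ is the exceptional set of a uniformly continuous holomorphic self-map of the closed unit ball if and only if $\Sigma$ has measure zero.
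\end{theorem}

\begin{proof}
We use the norm with the ball $\U=\U_\psi$ defined in \eqref{E:U}. Necessity is the theorem of \cite{HS76}. Let $\Sigma$ be closed and of measure zero. If it is empty, take $F=0$. Otherwise we may assume that $-1\notin\Sigma$, since multiplying a map by a unimodular scalar rotates its exceptional set.

Choose $m\in(0,1)$ with $|\sin(\theta/2)|\le m$ for all $e^{i\theta}\in\Sigma$, and put $f(w)=(w+m)/(1+mw)$. The substitution $w=e^{i\theta/2}v$ turns the equation $e^{i\theta}f(w)=w$ into
$$mv^2-2i\sin(\theta/2)\,v-m=0.$$
For $e^{i\theta}\in\Sigma$ both roots have modulus one. So, for $t\in\Sigma$, all fixed points of $tf$ belong to
$$S=\{w\in\TT:\ w/f(w)\in\Sigma\}.$$
This set is non-empty and closed. It has measure zero, because $w/f(w)$ is a non-constant real-analytic map of $\TT$ into itself.

Take $\chi\in\mathcal A$ with $|\chi|\le1$ and $\chi(w)=f(w)/w$ on $S$. Take $p$ from Lemma \ref{L:peak} with $M=\max\{2,\log\frac{1+m}{1-m}\}$. Since $M\ge2$ and $\psi\le1/2$, we have
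\begin{equation}\label{E:p1}
|p(w)|\le1-\psi(|w|).
\end{equation}
By \eqref{E:SP}, $1/\psi(|f(w)|)\le1/\psi(|w|)+M$ for $|w|<1$. Therefore
\begin{equation}\label{E:p2}
|p(w)|\,\psi(|w|)\le\psi(|f(w)|),
\end{equation}
and this is trivially true for $|w|=1$ as well. Define
$$F(w,z)=\big(f(w),\ \chi(w)\,G(p(w),z)\big).$$
This map is uniformly continuous on $\U$ and holomorphic in its interior. By Lemma \ref{L:G}(i), \eqref{E:p1}, \eqref{E:p2} and the absolute convexity of $Q$, it maps $\U$ into $\U$.

Let $t\in\Sigma$, and assume that $tF(w,z)=(w,z)\in\U$. Then $w\in S$, so $t\chi(w)=1$, $p(w)=1$ and $z\in Q$. Thus $G(1,z)=z$, contrary to Lemma \ref{L:G}(ii).

Now let $t\in\TT\setminus\Sigma$. By Brouwer's theorem $tf$ has a fixed point $w$ in the closed disc. We have $w\notin S$, since otherwise $t=w/f(w)\in\Sigma$. Hence $|p(w)|<1$, and Lemma \ref{L:G}(iii) gives $z\in Q$ with $t\chi(w)G(p(w),z)=z$. The point $(w,z)$ belongs to $\U$ and is fixed by $tF$. Thus $\Sigma(F)=\Sigma$.
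\end{proof}

\begin{thebibliography}{99}

\bibitem{BM48} M.\,S.~Brodskii, D.\,P.~Milman, On the center of a convex set, {\it Dokl. Akad. Nauk SSSR} {\bf 59} (1948), 837--840.

\bibitem{CR17} C.-H.~Chu, M.~Rigby, Horoballs and iteration of holomorphic maps on bounded symmetric domains, {\it Adv. Math.} {\bf 311} (2017), 338--377; arXiv:1612.08848.

\bibitem{EH70} C.\,J.~Earle, R.\,S.~Hamilton, A fixed point theorem for holomorphic mappings, in: {\it Global Analysis}, Proc. Sympos. Pure Math. {\bf 16}, Amer. Math. Soc., 1970, 61--65.

\bibitem{ER88} C.\,M.~Edwards, G.\,T.~R\"uttimann, On the facial structure of the unit balls in a JBW$^*$-triple and its predual, {\it J. London Math. Soc.} (2) {\bf 38} (1988), 317--332.

\bibitem{FV80} T.~Franzoni, E.~Vesentini, {\it Holomorphic Maps and Invariant Distances}, North-Holland, Amsterdam, 1980.

\bibitem{Goe75} K.~Goebel, On the structure of minimal invariant sets for nonexpansive mappings, {\it Ann. Univ. Mariae Curie-Sk\l odowska Sect. A} {\bf 29} (1975), 73--77.

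\bibitem{GSS80} K.~Goebel, T.~S\c{e}kowski, A.~Stachura, Uniform convexity of the hyperbolic metric and fixed points of holomorphic mappings in the Hilbert ball, {\it Nonlinear Anal.} {\bf 4} (1980), 1011--1021.

\bibitem{Har03} L.\,A.~Harris, Fixed points of holomorphic mappings for domains in Banach spaces, {\it Abstr. Appl. Anal.} {\bf 2003}, no.~5, 261--274.

\bibitem{HS71} T.\,L.~Hayden, T.\,J.~Suffridge, Biholomorphic maps in Hilbert space have a fixed point, {\it Pacific J. Math.} {\bf 38} (1971), 419--422.

\bibitem{HS76} T.\,L.~Hayden, T.\,J.~Suffridge, Fixed points of holomorphic maps in Banach spaces, {\it Proc. Amer. Math. Soc.} {\bf 60} (1976), 95--105.

\bibitem{Hof62} K.~Hoffman, {\it Banach Spaces of Analytic Functions}, Prentice-Hall, Englewood Cliffs, 1962.

\bibitem{Kak43} S.~Kakutani, Topological properties of the unit sphere of a Hilbert space, {\it Proc. Imp. Acad. Tokyo} {\bf 19} (1943), 269--271.

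\bibitem{Kar76} L.\,A.~Karlovitz, Existence of fixed points of nonexpansive mappings in a space without normal structure, {\it Pacific J. Math.} {\bf 66} (1976), 153--159.

\bibitem{Kau83} W.~Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, {\it Math. Z.} {\bf 183} (1983), 503--529.

\bibitem{KU76} W.~Kaup, H.~Upmeier, Banach spaces with biholomorphically equivalent unit balls are isomorphic, {\it Proc. Amer. Math. Soc.} {\bf 58} (1976), 129--133.

\bibitem{Kir65} W.\,A.~Kirk, A fixed point theorem for mappings which do not increase distances, {\it Amer. Math. Monthly} {\bf 72} (1965), 1004--1006.

\bibitem{KS86} T.~Kuczumow, A.~Stachura, Fixed points of holomorphic mappings in the Cartesian product of $n$ unit Hilbert balls, {\it Canad. Math. Bull.} {\bf 29} (1986), 281--286.

\bibitem{MM25} M.~Mackey, P.~Mellon, Holomorphic mappings and their fixed points on spin factors, arXiv:2502.00555.

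\bibitem{Mel00} P.~Mellon, Holomorphic invariance on bounded symmetric domains, {\it J. Reine Angew. Math.} {\bf 523} (2000), 199--223.

\bibitem{OAI} OpenAI, Fixed points of nonexpansive maps in reflexive Banach spaces, preprint, September 2026, {\tt github.com/openai/math}.

\bibitem{OST} M.\,I.~Ostrovskii, V.\,S.~Shulman, L.~Turowska, Fixed points of holomorphic transformations of operator balls, arXiv:0902.1784.

\bibitem{Pot55} V.\,P.~Potapov, The multiplicative structure of $J$-contractive matrix functions, {\it Trudy Moskov. Mat. Obshch.} {\bf 4} (1955), 125--236.

\bibitem{Sta81} L.\,L.~Stach\'o, On fixed points of holomorphic automorphisms, {\it Ann. Mat. Pura Appl.} (4) {\bf 128} (1981), 207--225.

\end{thebibliography}

\end{document}
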